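\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LBD}{\mathbf{LBD}}
\newcommand{\ZDS}{\mathbf{ZDS}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}

\title[Bratteli--Vershik models for arbitrary homomorphisms]{Bratteli--Vershik Models for Arbitrary Homomorphisms of Zero-Dimensional Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The category of all invertible zero-dimensional dynamical systems, with all continuous equivariant maps as morphisms, is shown to be dual to a category of ordered Bratteli diagrams. This removes both essential minimality and the base point from the equivalence of categories of Amini, Elliott, and Golestani. The morphisms of diagrams are ladders of substitutions whose squares commute up to conjugation by words. We also determine how large a diagram is needed to model a factor. A factor of a system of finite topological rank $K$ has rank at most $K$, with equality exactly when the factor map identifies only points lying in a common odometer. In particular, every proper factor of a Cantor minimal system of finite rank $K\geq2$ has rank at most $K-1$, and this bound is sharp.
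\end{abstract}

\maketitle

\section{Introduction}

In 1992, Herman, Putnam, and Skau \cite{hps}, developing an idea of Vershik, described every essentially minimal zero-dimensional system by an ordered Bratteli diagram. The diagram depends on the choice of a point in the minimal set, and it classifies the system together with that point. Models were later found for aperiodic Cantor systems by Medynets \cite{med}, and for all zero-dimensional systems by Shimomura \cite{sh20,shref} (see also \cite{dk}). In this generality the base point is replaced by a \emph{quasi-section}, that is, a closed set meeting every minimal set.

Maps between systems were brought into the theory by Amini, Elliott, and Golestani \cite{aeg}. They defined ordered premorphisms, which are commuting ladders of ordered edge sets, and proved that the resulting category of properly ordered diagrams is dual to the category of pointed essentially minimal systems \cite[Theorems~3.10 and~3.15]{aeg}. Golestani, Hosseini, and Yahya Oghli \cite{ghy} extended one half of this theorem: a factor map between arbitrary zero-dimensional systems comes from an ordered premorphism, provided that it carries the chosen quasi-section into the chosen quasi-section. They also showed that the other half fails, since an ordered premorphism need not induce an equivariant map.

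The requirement that base points be preserved is a serious one, even for minimal systems. There is at most one pointed map between two minimal systems, so the pointed category sees no non-trivial endomorphisms. An infinite minimal subshift has only countably many endomorphisms, and therefore has two models with no ordered premorphism from the first to the second. Moreover, pointed conjugacy of Cantor minimal systems is a Borel relation \cite{kaya}, whereas conjugacy is not \cite{deka}.

Our main objective is an equivalence of categories with no hypothesis on the systems or on the maps. We record an extension of the Vershik map by a \emph{linking} of the diagram, which says which towers may follow which. We then allow the squares of a premorphism to commute up to conjugation by words, and keep track of the heights of these words by integer \emph{delays}. The category obtained in this way is dual to the category of all zero-dimensional systems and all homomorphisms (Theorem~\ref{thm:main}). Every homomorphism is represented between any two models fixed in advance. One may also restrict to diagrams whose linking is determined by the order, so that the objects carry no additional structure. The ordered premorphisms of \cite{aeg} between properly ordered diagrams have delay zero. For Cantor minimal systems we obtain criteria, in terms of any two given models, for being a factor and for being conjugate (Theorem~\ref{thm:proper}).

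It is natural to ask next how large the model of a factor must be. The \emph{topological rank} of a system is the least number of vertices per level needed in a model. Golestani and Hosseini \cite{gh} used premorphisms to show that finiteness of the rank passes to Cantor factors of minimal systems. Espinoza \cite{esp} proved that the rank does not increase on passing to aperiodic symbolic factors, in the setting of proper, everywhere growing $\mathcal S$-adic subshifts. We prove the inequality for all zero-dimensional systems and settle the case of equality (Theorem~\ref{thm:rank}). If $\alpha\colon X\to Y$ is a factor map and $X$ has finite rank, then
\[
\rank Y\leq\rank X,
\]
and equality holds if and only if any two distinct points with the same image lie in a common odometer contained in $X$. Thus the rank of a minimal system of finite rank, other than an odometer, drops under every non-injective factor map. It follows also that all systems of finite rank are coalescent, and that each has a symbolic factor which loses information only inside odometers. The last statement contains the expansiveness theorem of Downarowicz and Maass \cite{dm}.

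Several of our tools are borrowed. Linkings are, up to telescoping, the bidirectional weighted graph coverings of Shimomura \cite{sh20}. Positive maps of free groups, taken up to conjugation, were used by Barge and Diamond \cite{bd} to classify substitution tiling spaces, and by Clark and Hunton \cite{ch} to classify minimal systems up to flow equivalence. The delays are what allow this idea to describe individual time-preserving maps. The formalism of inverse sequences comes from shape theory \cite{ms}. The results on rank rest on two defect theorems for words, and the strategy of factoring a substitution through a small alphabet appears in \cite{esp}.

Section~\ref{sec:cat} sets up the category $\LBD$ of linked diagrams, and Section~\ref{sec:fun} proves the equivalence. Section~\ref{sec:min} specializes to minimal systems. There we also confirm the expectation, stated in the introduction of \cite{ghy}, that ordered premorphisms between simple decisive diagrams always induce factor maps. Rank is treated in Section~\ref{sec:rank}.

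\section{The Category of Linked Bratteli Diagrams}\label{sec:cat}

This section is combinatorial. We first describe a single level of a diagram and the maps between two such levels, and then assemble them into a category.

For a finite set $V$, write $V^*$ for the set of words over $V$ and $V^+$ for the set of non-empty words. An ordered edge set is specified by listing, for each vertex, the sources of its incoming edges in increasing order. The usual definition therefore takes the following form.

\begin{definition}
An \emph{ordered Bratteli diagram} $B=(V_n,\sigma_n)_{n\geq0}$ consists of finite non-empty sets $V_n$, with $V_0=\{v_0\}$, and maps $\sigma_n\colon V_{n+1}\to V_n^+$ such that every letter of $V_n$ occurs in some $\sigma_n(v)$. We extend $\sigma_n$ to words and put $\sigma_{n,m}=\sigma_n\cdots\sigma_{m-1}$. The \emph{height} $h(v)$ of $v\in V_n$ is the length of $\sigma_{0,n}(v)$.
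\end{definition}

Label the paths from $v_0$ to $v$, in their lexicographic order, by $(v,i)$, $0\leq i<h(v)$. A point of the compact space $X_B$ of infinite paths is then a compatible sequence $x=(v_n,i_n)_{n\geq0}$. It belongs to $X_B^{\min}$ if $i_n=0$ for all $n$, and to $X_B^{\max}$ if $i_n=h(v_n)-1$ for all $n$. The \emph{Vershik map} sends a non-maximal path $x$ to the path with coordinates $(v_n,i_n+1)$ for all large $n$. The diagram is \emph{properly ordered} if $X_B^{\min}$ and $X_B^{\max}$ are singletons. It is \emph{simple} if for each $n$ there is $m>n$ such that every $\sigma_{n,m}(v)$, $v\in V_m$, contains every letter of $V_n$.

\begin{definition}
A \emph{weighted graph} $G$ consists of finite non-empty sets $J$ of \emph{junctions} and $V$ of \emph{arrows}, surjections $\partial^-,\partial^+\colon V\to J$ giving the initial and terminal junction of an arrow, and a height function $h\colon V\to\{1,2,\dots\}$. A \emph{walk} is a directed path in $G$; there is an empty walk at each junction.
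\end{definition}

Let $\Pi(G)$ denote the free groupoid on $G$, with products written from left to right. Its elements are the reduced paths in which arrows may be crossed in either direction. The height extends additively to $h\colon\Pi(G)\to\Z$.

\begin{definition}
Let $H$ and $G$ be weighted graphs. A \emph{delayed substitution} $a=(\eta,t)\colon H\to G$ assigns to each junction $j$ of $H$ a junction $\eta(j)$ of $G$ and an integer $t(j)$, its \emph{delay}, and to each arrow $w$ of $H$ a walk $\eta(w)$ from $\eta(\partial^-w)$ to $\eta(\partial^+w)$, in such a way that
\begin{equation}\label{eq:delay}
h(\eta(w))=h(w)+t(\partial^+w)-t(\partial^-w).
\end{equation}
A \emph{homotopy} from $a$ to $a'=(\eta',t')$ assigns to each junction $j$ of $H$ an element $c(j)\in\Pi(G)$ from $\eta(j)$ to $\eta'(j)$ such that, for all $w$ and $j$,
\begin{equation}\label{eq:homotopy}
\eta(w)\,c(\partial^+w)=c(\partial^-w)\,\eta'(w),\qquad h(c(j))=t'(j)-t(j).
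\end{equation}
If there is a homotopy we write $a\simeq a'$. The set of homotopy classes is denoted by $[H,G]$.
\end{definition}

The map $\eta$ extends to $\Pi(H)$, where \eqref{eq:delay} remains true. Delayed substitutions therefore compose by the rule
\[
(\eta,t)(\theta,s)=(\eta\theta,\ s+t\circ\theta).
\]
Homotopies can be inverted and multiplied, so $\simeq$ is an equivalence relation. It is compatible with composition: a homotopy $c$ becomes $c\circ\theta$ after composing with $(\theta,s)$ on the right, and $\theta\circ c$ after composing on the left.

A \emph{$G$-tiling} is a partition of $\Z$ into intervals, called tiles, labelled by arrows of $G$, such that a tile labelled $v$ has length $h(v)$ and consecutive labels form a walk. The left endpoints of the tiles are the \emph{cuts}, and each cut carries a junction. We regard a tiling as a sequence $\omega$, where $\omega(p)=(v,i)$ means that $p$ is at position $i\in\{0,\dots,h(v)-1\}$ in a tile labelled $v$. With the shift $S$, the set $\Omega(G)$ of tilings is a subshift of finite type. Since $\partial^\pm$ are surjective, every arrow occurs in some tiling.

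Let $a=(\eta,t)\colon H\to G$, and let $\omega\in\Omega(H)$ have tiles $[p_k,p_{k+1})$ labelled $w_k$. Put
\[
j_k=\partial^-w_k,\qquad q_k=p_k+t(j_k).
\]
By \eqref{eq:delay}, $q_{k+1}-q_k=h(\eta(w_k))$. Filling each interval $[q_k,q_{k+1})$ with the walk $\eta(w_k)$ gives a $G$-tiling $a_*\omega$. As $q_k-p_k$ is bounded, $a_*\colon\Omega(H)\to\Omega(G)$ is continuous. It commutes with $S$, and $(ab)_*=a_*b_*$.

\begin{lemma}\label{lem:tree}
If $c$ is a homotopy from $a$ to $a'$, then $a_*=a'_*$, and each $c(j)$ is a walk or the inverse of a walk. In particular, homotopic substitutions with the same delays are equal.
\end{lemma}

\begin{proof}
Take $\omega$ as above, and let $q'_k=p_k+t'(j_k)$. We work in the universal covering tree of the component of $G$ containing $\eta(j_0)$. Write $zg$ for the endpoint of the lift of $g\in\Pi(G)$ starting at $z$. Choose $z_0$ over $\eta(j_0)$, define $z_k$ for $k\in\Z$ by $z_{k+1}=z_k\eta(w_k)$, and put $z'_k=z_kc(j_k)$. By \eqref{eq:homotopy}, $z'_{k+1}=z'_k\eta'(w_k)$.

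Thus the $z_k$ lie on a lift $\ell$ of the bi-infinite walk of $a_*\omega$, and the $z'_k$ lie on a lift $\ell'$ of that of $a'_*\omega$. Directed walks do not backtrack, so $\ell$ and $\ell'$ are geodesic lines. They stay at bounded distance from one another in a tree, and hence coincide.

Assign the time $q_0+h(g)$ to the vertex $z_0g$. Then $z_k$ has time $q_k$ and, by \eqref{eq:homotopy}, $z'_k$ has time $q'_k$. Both tilings are therefore obtained by reading the labels and times along $\ell$, so they are equal. Finally, $c(j_0)$ joins two points of the directed line $\ell$, and every junction of $H$ occurs as $j_0$ for some $\omega$.
\end{proof}

\begin{definition}\label{def:link}
A \emph{linking} of $B=(V_n,\sigma_n)$ is a sequence of weighted graphs $G_n$, where $G_n$ has arrow set $V_n$ with the heights given by $B$, such that:
\begin{enumerate}
\item[(L1)] each $\sigma_n$ defines a delayed substitution $G_{n+1}\to G_n$ with delay zero;
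\item[(L2)] for each $n$ there is $m>n$ such that, for $v\in V_m$, the first letter of $\sigma_{n,m}(v)$ depends only on $\partial^-v$ and the last letter only on $\partial^+v$.
\end{enumerate}
A \emph{linked diagram} is an ordered Bratteli diagram with a linking.
\end{definition}

In (L1) the action on junctions is determined, because the words $\sigma_n(v)$ are non-empty. By K\"onig's lemma, $B$ is properly ordered exactly when it has a linking with one junction at every level. We shall see that $B$ has a linking exactly when its Vershik map extends to a homeomorphism, and that every such extension arises from a linking.

There is also a candidate for a linking which depends on $B$ alone. Call $w\in V_m$ \emph{terminal} if there are $w_k\in V_k$, $k\geq m$, with $w_m=w$ and $\sigma_k(w_{k+1})=w_k$. Call a two-letter word over $V_n$ \emph{legal} if, for some $m\geq n$ and $w\in V_m$, either it occurs in $\sigma_{n,m}(w)$, or $w$ is terminal and it occurs in $\sigma_{n,m}(ww)$.

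\begin{definition}
For each $n$, take disjoint arrows indexed by $V_n$, and identify $\partial^+u$ with $\partial^-v$ whenever $uv$ is legal. If the resulting graphs form a linking, $B$ is called \emph{self-linked}.
\end{definition}

From now on, the linked diagram $B$ has data $(V_n,\sigma_n,G_n)$ and the linked diagram $C$ has data $(W_n,\tau_n,H_n)$.

\begin{definition}\label{def:pre}
A \emph{delayed premorphism} $f\colon B\to C$ consists of an unbounded sequence $0\leq f_0\leq f_1\leq\cdots$ of integers and delayed substitutions $a_n=(\eta_n,t_n)\colon H_{f_n}\to G_n$ such that the ladder
\[
\xymatrix{
H_{f_0}\ar[d]_{a_0}&H_{f_1}\ar[l]\ar[d]_{a_1}&H_{f_2}\ar[l]\ar[d]_{a_2}&\cdots\ar[l]\\
G_0&G_1\ar[l]^{\sigma_0}&G_2\ar[l]^{\sigma_1}&\cdots\ar[l]
}
\]
commutes up to homotopy:
\begin{equation}\label{eq:ladder}
\sigma_na_{n+1}\simeq a_n\tau_{f_n,f_{n+1}}.
\end{equation}
It is \emph{strict} if all delays are zero. Two delayed premorphisms $(f_n,a_n)$ and $(f'_n,a'_n)$ are \emph{equivalent} if for each $n$ there is $m\geq f_n,f'_n$ with $a_n\tau_{f_n,m}\simeq a'_n\tau_{f'_n,m}$. A \emph{morphism} is an equivalence class $[f]$. The composite of $f$ with $g=(g_n,b_n)\colon C\to D$ is $(g_{f_n},a_nb_{f_n})$.
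\end{definition}

\begin{proposition}
Linked diagrams and their morphisms form a category $\LBD$, and
\begin{equation}\label{eq:pro}
\Hom(B,C)=\varprojlim_n\,\varinjlim_m\,[H_m,G_n].
\end{equation}
\end{proposition}

\begin{proof}
Apart from the direction of the morphisms, this is the standard category of inverse sequences \cite[Chapter~I, \S1]{ms}, formed over weighted graphs and homotopy classes of delayed substitutions. A delayed premorphism determines an element of the right side of \eqref{eq:pro}, and two determine the same element exactly when they are equivalent. Given an element, choose representatives $a_n$ of its coordinates one after another. Since $\sigma_na_{n+1}$ and $a_n$ agree in the direct limit, \eqref{eq:ladder} holds once $f_{n+1}>f_n$ is taken large enough.
\end{proof}

By Lemma~\ref{lem:tree}, the ladder of a strict premorphism commutes exactly, and equivalence of strict premorphisms means eventual equality. For properly ordered diagrams with one junction per level, this gives Definitions~2.5 and~2.10 of \cite{aeg}. There, every letter of $V_n$ is also required to occur in some $\eta_n(w)$. That requirement will turn out to mean surjectivity, so we do not impose it.

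\begin{example}
Suppose that $V_n=\{v_n\}$ for all $n$. The substitutions $a_n=(\mathrm{id},t_n)$ form a delayed premorphism $B\to B$ exactly when $t_{n+1}\equiv t_n\pmod{h(v_n)}$ for all $n$. We obtain one morphism for each element of $\varprojlim\Z/h(v_n)\Z$, corresponding to the translations of the odometer. Only the identity has a strict representative.
\end{example}

\section{Functors between Linked Diagrams and Zero-Dimensional Systems}\label{sec:fun}

By a \emph{system} $(X,\varphi)$ we mean a homeomorphism of a non-empty compact metrizable zero-dimensional space. A \emph{homomorphism} is a continuous equivariant map between systems, and a \emph{factor map} is a surjective homomorphism. In particular, all factors considered here are zero-dimensional. Systems and homomorphisms form a category $\ZDS$. In this section we construct mutually inverse contravariant functors between $\LBD$ and $\ZDS$.

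\subsection{The functor $\mathcal V$ from $\LBD$ to $\ZDS$}

Let $B$ be linked, and consider the inverse limit of the subshifts $\Omega(G_n)$ under the maps $(\sigma_n)_*$.

\begin{proposition}\label{prop:limit}
The map $\varprojlim\Omega(G_n)\to X_B$ given by $(\omega_n)\mapsto(\omega_n(0))$ is a homeomorphism. It carries the shift to a homeomorphism $\lambda_B$ which extends the Vershik map.
\end{proposition}

\begin{proof}
The map is continuous. Its fibre over $x=(v_n,i_n)$ is the inverse limit of the non-empty compact sets $\{\omega_n\in\Omega(G_n):\omega_n(0)=(v_n,i_n)\}$, so it is surjective.

Let $\omega=(\omega_n)$ have image $x$. If $x$ is not maximal, the image of $S\omega$ is the Vershik successor of $x$. If $x$ is maximal, then $\omega_m(1)=(v'_m,0)$ for all $m$, where $\partial^-v'_m=\partial^+v_m$. Since $v'_n$ is the first letter of $\sigma_{n,m}(v'_m)$, it is determined by $x$, by (L2). In both cases $x$ determines the image of $S\omega$, and by symmetry that of $S^{-1}\omega$. By induction $x$ determines every $\omega_n(p)$, so the map is injective.
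\end{proof}

Put $\mathcal V(B)=(X_B,\lambda_B)$, and let $\pi_n\colon X_B\to\Omega(G_n)$ be the projections. We use the same symbol for the projections of $X_C$. By Lemma~\ref{lem:tree}, a morphism $[f]\colon B\to C$ defines a homomorphism $\mathcal V([f])\colon X_C\to X_B$ through
\begin{equation}\label{eq:V}
\pi_n\circ\mathcal V([f])=(a_n)_*\circ\pi_{f_n}.
\end{equation}
This makes $\mathcal V$ a contravariant functor.

The sets $\{x\in X_C:(\pi_mx)(0)=(w,i)\}$ are the \emph{floors} of level $m$; those with a given $w$ form the \emph{tower} $w$. For a junction $j$ of $H_m$, let $Z_j$ be the union of the bottom floors $(w,0)$ with $\partial^-w=j$. If $x$ is in the bottom floor of $w$, then
\begin{equation}\label{eq:Z}
x\in Z_{\partial^-w},\qquad \lambda_C^{h(w)}x\in Z_{\partial^+w}.
\end{equation}

\begin{lemma}\label{lem:const}
A locally constant function on $X_C$ is constant on every floor and every set $Z_j$ of level $m$, for all sufficiently large $m$.
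\end{lemma}

\begin{proof}
The function is constant on the floors of some level $n$. For $m$ as in (L2), each $Z_j$ of level $m$ lies in one floor of level $n$. By (L1) the same holds at all deeper levels.
\end{proof}

The next proposition is the main step. We say that $a\colon H_m\to G$ \emph{represents} the homomorphism $a_*\pi_m\colon X_C\to\Omega(G)$. In that case so does $a\tau_{m,m'}$, for every $m'\geq m$.

\begin{proposition}\label{prop:key}
Let $C$ be a linked diagram and $G$ a weighted graph. The assignment $a\mapsto a_*\pi_m$ induces a bijection
\[
\varinjlim_m\,[H_m,G]\longrightarrow\Hom(X_C,\Omega(G)).
\]
A homomorphism $\beta$ has a representative with delay zero if and only if $\beta(x)$ has a cut at $0$ for every $x\in X_C^{\min}$.
\end{proposition}

\begin{proof}
The map is well defined by Lemma~\ref{lem:tree}.

For surjectivity, let $\beta\colon X_C\to\Omega(G)$ be a homomorphism. Let $d(x)$ be the least non-negative cut of $\beta(x)$, and $e(x)$ the junction at that cut. Choose $m$ as in Lemma~\ref{lem:const} for the function $x\mapsto(d(x),e(x),\beta(x)(0))$. Define $t(j)$ and $\eta(j)$ to be the values of $d$ and $e$ on $Z_j$.

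For $w\in W_m$, take $x$ in the bottom floor of $w$, and let $\eta(w)$ list the labels of the tiles of $\beta(x)$ which begin in $[0,h(w))$. This list does not depend on $x$, since $\beta(x)(i)=\beta(\lambda_C^ix)(0)$. By \eqref{eq:Z}, these tiles fill the possibly empty interval
\[
\bigl[\,t(\partial^-w),\ h(w)+t(\partial^+w)\,\bigr)
\]
and form a walk from $\eta(\partial^-w)$ to $\eta(\partial^+w)$. Hence $(\eta,t)$ is a delayed substitution, and it represents $\beta$.

If $d$ vanishes on $X_C^{\min}$, then by compactness it vanishes on all bottom floors of level $m$ for large $m$, and the construction gives $t=0$. Conversely, a substitution with delay zero preserves a cut at $0$. This proves the last assertion.

For injectivity, suppose that $a=(\eta,t)$ and $a'=(\eta',t')$ both represent $\beta$. We may assume that they are defined on the same $H_m$. If $p$ and $q$ are cuts of $\beta(x)$, let $\beta(x)[p,q]\in\Pi(G)$ be the walk between them when $p\leq q$, and $\beta(x)[q,p]^{-1}$ otherwise. For $x\in Z_j$ at level $m$, the integers $t(j)$ and $t'(j)$ are cuts of $\beta(x)$, with junctions $\eta(j)$ and $\eta'(j)$. Put
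\[
c(x)=\beta(x)[t(j),t'(j)].
\]
This is a locally constant function on the clopen set $\bigcup_jZ_j$. By Lemma~\ref{lem:const} it is constant on each set $Z_{j'}$ of some level $m'\geq m$.

Replace $a,a'$ by $a\tau_{m,m'},a'\tau_{m,m'}$. This only restricts the domain of $c$, which we may now regard as a function of the junction. For $x$ in the bottom floor of an arrow $w$, \eqref{eq:Z} gives
\[
\eta(w)\,c(\partial^+w)=\beta(x)\bigl[t(\partial^-w),\,h(w)+t'(\partial^+w)\bigr]=c(\partial^-w)\,\eta'(w).
\]
Also $h(c(j))=t'(j)-t(j)$. Thus $c$ is a homotopy.
\end{proof}

\begin{theorem}\label{thm:ff}
The functor $\mathcal V$ is full and faithful. Moreover, for $\alpha=\mathcal V([f])$:
\begin{enumerate}
\item $\alpha$ is surjective if and only if, for each $n$, every letter of $V_n$ occurs in some $\eta_n(w)$;
\item $\alpha(X_C^{\min})\subseteq X_B^{\min}$ if and only if $f$ is equivalent to a strict premorphism.
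\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:pro} and Propositions~\ref{prop:key} and~\ref{prop:limit}, the map $[f]\mapsto\mathcal V([f])$ is the composite of bijections
\[
\varprojlim_n\varinjlim_m\,[H_m,G_n]\longrightarrow\varprojlim_n\Hom(X_C,\Omega(G_n))\longrightarrow\Hom(X_C,X_B).
\]
The image of $\alpha$ is closed and invariant, so it equals $X_B$ exactly when it meets every tower of every level. By \eqref{eq:V}, it meets the tower $v\in V_n$ exactly when $v$ occurs in some $\eta_n(w)$. This proves (1). For (2), apply the last assertion of Proposition~\ref{prop:key} to each $\pi_n\alpha$, and note that passing to a deeper level of $C$ preserves delay zero.
\end{proof}

\subsection{The functor $\mathcal P$ from $\ZDS$ to $\LBD$}\label{sub:P}

We recall the construction of models from towers \cite{hps,shref}, and check that it can be made to produce self-linked diagrams.

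A \emph{Kakutani--Rokhlin partition}, or \emph{KR partition}, of $(X,\varphi)$ is a finite partition $P$ into non-empty clopen floors $P(v,i)$, $v\in V$, $0\leq i<h(v)$, with $\varphi P(v,i)=P(v,i+1)$ for $i<h(v)-1$. Its \emph{base} is $Z(P)=\bigcup_vP(v,0)$. Write $Q\geq P$ if $Q$ refines $P$ and $Z(Q)\subseteq Z(P)$. Each tower of $Q$ then runs through a sequence of whole towers of $P$, and so spells a word over $V$. A \emph{KR system} is a sequence $\{X\}=P_0\leq P_1\leq\cdots$ with mesh tending to zero. The words just described define an ordered Bratteli diagram $B$. Recording the floors which contain a point identifies $X$ with $X_B$, and $\bigcap_nZ(P_n)$ with $X_B^{\min}$.

Suppose that $U\subseteq Z(P)$ is clopen and meets every minimal set, and that $\mathcal U$ is a finite clopen partition. Every forward and every backward orbit enters $U$, since its limit set contains a minimal set. Group the points of $U$ according to their return time and the sequence of atoms of $P\vee\mathcal U$ which they visit before returning. This \emph{first return construction} gives a KR partition $Q\geq P$ with base $U$ which refines $\mathcal U$. Consequently every KR partition belongs to a KR system, and every quasi-section equals $\bigcap_nZ(P_n)$ for some KR system. Conversely, $\bigcap_nZ(P_n)$ is always a quasi-section, by compactness.

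The base of $P$ is partitioned by the sets $P(v,0)$, and also by the sets $\varphi P(v,h(v)-1)$. Define a weighted graph $G(P)$ with arrow set $V$, whose junctions are the atoms of the finest common coarsening of these two partitions. Here $\partial^-v$ contains $P(v,0)$ and $\partial^+v$ contains $\varphi P(v,h(v)-1)$. Equivalently, one starts with disjoint arrows and identifies $\partial^+u$ with $\partial^-v$ whenever
\begin{equation}\label{eq:follow}
\varphi P(u,h(u)-1)\cap P(v,0)\neq\varnothing.
\end{equation}
The sequence of floors visited by an orbit defines a homomorphism $\pi_P\colon X\to\Omega(G(P))$.

\begin{proposition}\label{prop:model}
Let $(P_n)$ be a KR system for $(X,\varphi)$, with diagram $B$. The graphs $G(P_n)$ form a linking of $B$, and $\lambda_B$ corresponds to $\varphi$.
\end{proposition}

\begin{proof}
Each member of either partition of $Z(P_{n+1})$ lies in a member of the corresponding partition of $Z(P_n)$. Hence each junction of $G(P_{n+1})$ lies in a junction of $G(P_n)$, which gives (L1). For large $m$, both $P_m$ and $\varphi P_m$ refine $P_n\vee\varphi P_n$. Each junction of $G(P_m)$ then lies in one atom of $P_n\vee\varphi P_n$, which gives (L2). Finally, $x\mapsto(\pi_{P_n}x)$ is equivariant, and its composite with the homeomorphism of Proposition~\ref{prop:limit} is the identification of $X$ with $X_B$.
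\end{proof}

If the Vershik map of an ordered Bratteli diagram extends to a homeomorphism $\lambda$, the cylinder sets form a KR system for $\lambda$. Thus $\lambda=\lambda_B$ for a suitable linking, and Theorem~\ref{thm:ff} applies to all Bratteli--Vershik models. By a \emph{model} of a system we shall mean a linked diagram $B$ together with an identification of the system with $\mathcal V(B)$.

\begin{lemma}\label{lem:self}
In Proposition~\ref{prop:model}, suppose that $M=\bigcap_nZ(P_n)$ contains at most one point of each orbit, and that the points of $M$ which lie in minimal sets are dense in $M$. Then $B$ is self-linked, with linking $(G(P_n))$.
\end{lemma}

\begin{proof}
Fix $u,v\in V_n$, and let $U$ be the intersection in \eqref{eq:follow} for $P=P_n$. We must show that $U\neq\varnothing$ exactly when $uv$ is legal.

If $uv$ occurs in some $\sigma_{n,m}(w)$, then clearly $U\neq\varnothing$. Suppose that $w\in V_m$ is terminal, as witnessed by $(w_k)$. The floors $P_k(w_k,0)$ decrease to a point $x$, and both $x$ and $\varphi^{h(w)}x$ belong to $M$. These points are therefore equal, so every tile of $\pi_{P_m}x$ is labelled $w$. Hence $U\neq\varnothing$ also when $uv$ occurs in $\sigma_{n,m}(ww)$.

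Conversely, let $U\neq\varnothing$. If there is $x\in U\setminus M$, then $\varphi^{-1}x$ and $x$ lie in consecutive floors of one tower $w$ of some level $m\geq n$, and $uv$ occurs in $\sigma_{n,m}(w)$. Otherwise the open set $U$ lies in $M$, and so contains a point $x$ of a minimal set. This point returns to $U\subseteq M$, and is therefore periodic. For large $m$ its orbit meets $Z(P_m)$ only in $x$. The towers $w_m$ containing $x$ then have constant height, so they are terminal, and $uv$ occurs in $\sigma_{n,m}(w_mw_m)$.
\end{proof}

In particular, properly ordered diagrams are self-linked. We can now state the main result.

\begin{theorem}\label{thm:main}
The contravariant functor $\mathcal V\colon\LBD\to\ZDS$ is an equivalence of categories. So is its restriction to the full subcategory of self-linked ordered Bratteli diagrams.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:ff}, it remains to give each system $(X,\varphi)$ a self-linked model. We use a quasi-section constructed by Shimomura \cite{shref}. Embed $X$ in $\mathbb R$, and let $M$ be the closure of the set of least elements of minimal sets. Then $M$ meets every minimal set. Each $x\in M$ satisfies $x\leq\varphi^kx$ for all $k\in\Z$, because this is a closed condition. So two points of $M$ in the same orbit are equal. Choose a KR system with $\bigcap_nZ(P_n)=M$ and apply Lemma~\ref{lem:self}.
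\end{proof}

Choosing one such model for each system gives an inverse functor $\mathcal P$. Its value on a homomorphism $\alpha$ is computed by applying the construction in Proposition~\ref{prop:key} to the maps $\pi_n\alpha$.

\section{Factor Maps between Minimal Systems}\label{sec:min}

In this section we spell out the equivalence for properly ordered diagrams, where the graphs can be eliminated from the statements. We then consider simple diagrams with several minimal paths.

\subsection{Properly ordered diagrams}

Give each properly ordered diagram the linking with one junction per level. A delayed substitution is then a height-preserving homomorphism $\eta\colon W_m^*\to V_n^*$ together with a single integer. By Theorem~\ref{thm:ff}(2), strict premorphisms correspond to the maps which preserve the minimal path, or equivalently the maximal path. This recovers the equivalence of \cite{aeg}.

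Call $\eta$ and $\eta'$ \emph{rotations} of each other, and write $\eta\approx\eta'$, if there is a word $c\in V_n^*$ such that $\eta(w)c=c\,\eta'(w)$ for all $w\in W_m$, or such that $c\,\eta(w)=\eta'(w)c$ for all $w\in W_m$. In the diagram, this shifts the orders on the incoming edges cyclically, by the same sequence of sources at every vertex. By Lemma~\ref{lem:tree}, $(\eta,t)\simeq(\eta',t')$ implies $\eta\approx\eta'$. Conversely, if $\eta\approx\eta'$, then $(\eta,t)\simeq(\eta',t\pm h(c))$ for every $t$, with the appropriate sign.

The next theorem should be compared with \cite[Theorem~4.7]{aeg}, where the models are chosen to suit the factor map. Its second part is a time-preserving counterpart of the flow equivalence invariant of \cite{ch}.

\begin{theorem}\label{thm:proper}
Let $B$ and $C$ be any properly ordered diagrams.
\begin{enumerate}
\item $X_B$ is a factor of $X_C$ if and only if there are $m_0<m_1<\cdots$ and height-preserving homomorphisms $\eta_n\colon W_{m_n}^*\to V_n^*$, each using all the letters of $V_n$, such that
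\[
\sigma_n\eta_{n+1}\approx\eta_n\tau_{m_n,m_{n+1}}.
\]
\item $X_B$ and $X_C$ are conjugate if and only if there are $n_0<n_1<\cdots$, $m_0<m_1<\cdots$, and height-preserving homomorphisms $\eta_k\colon W_{m_k}^*\to V_{n_k}^*$ and $\theta_k\colon V_{n_{k+1}}^*\to W_{m_k}^*$ such that
\[
\eta_k\theta_k\approx\sigma_{n_k,n_{k+1}},\qquad\theta_k\eta_{k+1}\approx\tau_{m_k,m_{k+1}}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Necessity follows from Theorem~\ref{thm:ff} by forgetting the delays. Given the $\eta_n$, put $t_0=0$ and choose $t_1,t_2,\dots$ successively so that \eqref{eq:ladder} holds. Theorem~\ref{thm:ff} then gives a factor map.

(2) Given the homomorphisms, choose delays for $\eta_0,\theta_0,\eta_1,\theta_1,\dots$ in this order, so that the displayed relations become homotopies, with delay zero on their right sides. By Lemma~\ref{lem:tree} the induced maps intertwine the inverse sequences $\Omega(G_{n_k})$ and $\Omega(H_{m_k})$. Their limits are therefore conjugate.

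Conversely, let $\alpha\colon X_C\to X_B$ be a conjugacy, and put $n_0=0$. Using Proposition~\ref{prop:key}, choose alternately $a_k\colon H_{m_k}\to G_{n_k}$ representing $\pi_{n_k}\alpha$ and $b_k\colon G_{n_{k+1}}\to H_{m_k}$ representing $\pi_{m_k}\alpha^{-1}$. Both $a_kb_k$ and $\sigma_{n_k,n_{k+1}}$ represent $\pi_{n_k}$, so they are homotopic if $n_{k+1}$ is taken large enough. In the same way, a large choice of $m_{k+1}$ ensures that $b_ka_{k+1}\simeq\tau_{m_k,m_{k+1}}$. Now forget the delays.
\end{proof}

\subsection{Simple diagrams}

An ordered premorphism in the sense of \cite{aeg} makes no reference to linkings. It is a sequence of height-preserving homomorphisms $\eta_n\colon W_{f_n}^*\to V_n^*$, each using all the letters of $V_n$, with $\sigma_n\eta_{n+1}=\eta_n\tau_{f_n,f_{n+1}}$. It induces a continuous map $\alpha\colon X_C\to X_B$, which sends the floors of the tower $w$, in order, into the floors of the towers listed in $\eta_n(w)$. This map need not be equivariant \cite{ghy}. For simple diagrams, however, no compatibility with the linkings has to be checked.

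\begin{proposition}
Let $B$ and $C$ be simple ordered Bratteli diagrams whose Vershik maps extend to homeomorphisms $\lambda_B$ and $\lambda_C$. Every ordered premorphism $B\to C$ induces a factor map.
\end{proposition}

\begin{proof}
The image of $\alpha$ meets every floor, so $\alpha$ is surjective. Put $N=\alpha^{-1}(X_B^{\max})$. The description of $\alpha$ shows that $\alpha\lambda_Cx=\lambda_B\alpha x$ for $x\notin N$, and that both sides are minimal paths for $x\in N$. If $N$ has empty interior, equivariance follows by continuity.

Otherwise $N$ contains a floor. Since $C$ is simple, there is $m$ such that every tower of level $m$ has a floor inside $N$. Let $L$ be the greatest height at that level. Among any $2L$ consecutive floors of a deeper tower, one lies in $N$. Suppose that $f_n\geq m$ and $v\in V_n$. An occurrence of $v$ in some $\eta_n(w)$ gives $h(v)-1$ consecutive floors of $w$ disjoint from $N$, so $h(v)\leq2L$.

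Since $B$ is simple, the number of floors at any level is at most the height of any sufficiently deep vertex. Hence $X_B$ is finite, and at some level all floors are singletons. Every sufficiently deep tower contains all of them, so deep levels have only one tower. Thus $B$ has only one minimal path, and equivariance holds on $N$ as well.
\end{proof}

\section{Topological Rank and Factor Maps}\label{sec:rank}

In this section we compare the sizes of the models of a system and of its factors. Put $\rank B=\liminf_n|V_n|$, and let $\rank X\in\{1,2,\dots,\infty\}$ be the least rank of a model of $X$. Proposition~\ref{prop:kappa} will show that for minimal systems this is the topological rank of \cite{dm}, which is defined using properly ordered models. An \emph{odometer} is an inverse limit of finite cycles; finite odometers are allowed. The odometers are exactly the systems of rank one.

We use two results on words. Let $A\subseteq V^+$ be finite. It is a \emph{code} if no finite word has two factorizations over $A$. A factorization of a bi-infinite word over $A$ is a partition of its set of positions into intervals, each carrying a word of $A$.
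\begin{enumerate}
\item[(D1)] If $A$ is not a code, then $A\subseteq F^+$ for some $F\subseteq V^+$ with $|F|<|A|$. This is the classical defect theorem \cite[Section~1.2]{lo}.
\item[(D2)] The same conclusion holds if some non-periodic bi-infinite word has two different factorizations over $A$. This is due to Karhum\"aki, Ma\v nuch, and Plandowski \cite{kmp}; see also \cite{bpr}.
\end{enumerate}

The following lemma makes no exception for periodic words. Maximal monoids of the kind used in its proof are studied in \cite{cfr}, and related reductions occur in \cite[Section~3]{esp}.

\begin{lemma}\label{lem:words}
For every finite non-empty $A_0\subseteq V^+$ there is $A\subseteq V^+$, with $|A|\leq|A_0|$ and $A_0\subseteq A^+$, over which every bi-infinite word has at most one factorization.
\end{lemma}

\begin{proof}
Let $k$ be the least cardinality of a set $A\subseteq V^+$ with $A_0\subseteq A^+$. Each word of such a set of size $k$ occurs in a word of $A_0$, so there are finitely many such sets. Choose one for which $A^+$ is maximal under inclusion. By (D1), $A$ is a code. Moreover, for $z\in V^+$,
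\begin{equation}\label{eq:max}
A\cup\{z\}\text{ is not a code}\quad\Longrightarrow\quad z\in A^+.
\end{equation}
Indeed, (D1) gives $F$ with $|F|\leq k$ and $A\cup\{z\}\subseteq F^+$, and then $F^+=A^+$ by the choice of $A$.

If $u=u'z$ with $u,u'\in A$ and $z\in V^+$, then \eqref{eq:max} gives $z\in A^+$, which is impossible for a code. So no word of $A$ is a proper prefix of another, and likewise for suffixes. It follows that a factorization of a bi-infinite word is determined by any one of its division points.

Suppose that some bi-infinite word has two different factorizations. They have no common division point. For each division point of the first, consider the word extending from it to the next division point of the second. This is a non-empty proper suffix of a word of $A$. Two division points must give the same word $z$, and the portion between them yields $pz=zq$ with $p,q\in A^+$. The suffix property shows that $z\notin A^+$. Hence $pz=zq$ is a non-trivial relation over $A\cup\{z\}$, contrary to \eqref{eq:max}.
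\end{proof}

Let $P$ be a KR partition of $X$ with tower set $V$. The \emph{itinerary} of $x$ is the bi-infinite word formed by the labels of the tiles of $\pi_Px$. Say that $A\subseteq V^+$ \emph{covers} $P$ if every itinerary has a factorization over $A$. Let $\kappa(P)$ be the least cardinality of a covering set. Spelling the towers of $Q$ as words over $V$ shows that $\kappa(P)\leq\kappa(Q)$ when $P\leq Q$.

\begin{lemma}\label{lem:realize}
If a finite set $A_0$ covers $P$, there is a KR partition $Q\geq P$ with at most $|A_0|$ towers. Its base contains every point whose itinerary has a factorization over $A_0$ with a word beginning at time $0$.
\end{lemma}

\begin{proof}
Take $A$ from Lemma~\ref{lem:words}. Let $R_A$ and $R_V$ be the one-junction graphs with arrow sets $A$ and $V$, and with heights given by $P$. Spelling out the words of $A$ defines an injective homomorphism $\iota\colon\Omega(R_A)\to\Omega(R_V)$ whose image contains $\pi_P(X)$. By compactness, $\iota^{-1}\pi_P$ is a homomorphism. The non-empty level sets of $x\mapsto(\iota^{-1}\pi_Px)(0)$ form a KR partition $Q\geq P$ with at most $|A|$ towers. The last assertion holds because every factorization over $A_0$ subdivides to the unique one over $A$.
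\end{proof}

\begin{proposition}\label{prop:kappa}
For every system, $\rank X=\sup_P\kappa(P)$. If the rank is finite, then $X$ has finitely many minimal sets, and the rank is attained by a self-linked model. This model can be taken properly ordered when $X$ has only one minimal set.
\end{proposition}

\begin{proof}
Let $C$ be a model of $X$ and $P$ a KR partition. By Proposition~\ref{prop:key}, for all large $m$ the map $\pi_P$ is represented by some $(\eta,t)\colon H_m\to G(P)$. The non-empty words $\eta(w)$, $w\in W_m$, cover $P$. Thus $\kappa(P)\leq\rank C$.

Now suppose that $K=\sup_P\kappa(P)$ is finite. By Lemma~\ref{lem:realize} there are KR partitions of arbitrarily small mesh with at most $K$ towers. Every minimal set meets a bottom floor, and distinct minimal sets are at positive distance. So the number $r$ of minimal sets is at most $K$.

Put $Q_0=\{X\}$. Given $Q_{n-1}$, choose one point of each minimal set in $Z(Q_{n-1})$. The first return construction gives $P\geq Q_{n-1}$, of mesh less than $1/n$, whose base lies within distance $1/n$ of these $r$ points. Lemma~\ref{lem:realize} gives $Q_n\geq P$ with at most $K$ towers. The KR system $(Q_n)$ yields a model of rank at most $K$. The set $\bigcap_nZ(Q_n)$ has at most $r$ points and meets every minimal set, so it consists of exactly one point of each. The model is thus self-linked by Lemma~\ref{lem:self}, and properly ordered if $r=1$.
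\end{proof}

\begin{lemma}\label{lem:odo}
If $X$ has finite rank, then for every KR partition $P$ there is $Q\geq P$ such that each odometer contained in $X$ meets only one tower of $Q$.
\end{lemma}

\begin{proof}
Each odometer $O\subseteq X$ has a cyclically permuted partition into relatively clopen sets, each contained in a floor of $P$. Choose a member $D_O$ of this partition which lies in $Z(P)$. There are finitely many minimal sets, so there is a clopen set $U\subseteq Z(P)$ which meets all of them and satisfies $U\cap O=D_O$ for every $O$. Apply the first return construction to $U$, with $\mathcal U=\{X\}$. All points of $D_O$ have the same return time and visit the same floors of $P$, so they lie in one bottom floor of $Q$.
\end{proof}

\begin{theorem}\label{thm:rank}
Let $\alpha\colon X\to Y$ be a factor map, where $X$ has finite rank.
\begin{enumerate}
\item For every model $C$ of $X$ of finite rank there is a model $B$ of $Y$, with $\rank B\leq\rank C$, such that $\alpha$ is given by a strict premorphism $B\to C$. If $C$ is properly ordered, so is $B$. In particular, $\rank Y\leq\rank X$.
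\item $\rank Y=\rank X$ if and only if any two distinct points of $X$ with the same image lie in a common odometer contained in $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Put $M=\alpha(X_C^{\min})$. The preimage of a minimal set of $Y$ contains a minimal set of $X$, so $M$ is a quasi-section. Starting from $Q_0=\{Y\}$, suppose that $Q_{n-1}$ has been chosen with $M\subseteq Z(Q_{n-1})$. Take $P\geq Q_{n-1}$, of mesh less than $1/n$, whose base contains $M$ and lies within distance $1/n$ of it.

By Proposition~\ref{prop:key}, $\pi_P\alpha$ is represented by some $(\eta,0)$ at a level $m$ with $|W_m|=\rank C$. The set $\eta(W_m)$ covers $P$, and the itinerary of each point of $M$ has a factorization over it with a word beginning at time $0$. Lemma~\ref{lem:realize} gives $Q_n\geq P$ with at most $\rank C$ towers and $M\subseteq Z(Q_n)$.

The resulting model $B$ has $X_B^{\min}=M$, so Theorem~\ref{thm:ff}(2) applies. If $C$ is properly ordered, then $X_B^{\min}$ and $X_B^{\max}=\lambda_B^{-1}X_B^{\min}$ are singletons.

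\smallskip
(2) Suppose first that the condition on pairs of points holds. By Proposition~\ref{prop:kappa} and Lemma~\ref{lem:odo}, it is enough to prove $\kappa(P)\leq\rank Y$ for each KR partition $P$ of $X$ in which every odometer meets only one tower.

For each tower $v$ which meets an odometer, merge its floors into one set $U_v$, and call the resulting partition $\overline P$. By hypothesis the atoms of $\overline P$ are unions of fibres of $\alpha$. Their images therefore form a clopen partition of $Y$. Choose a KR partition $Q$ of $Y$ which refines it and has $\rank Y$ towers.

Fix a tower $w$ of $Q$. For $x\in\alpha^{-1}Q(w,0)$, the sequence of atoms of $\overline P$ visited at times $0,\dots,h(w)-1$ depends only on $w$. Let $u(x)$ be the word formed by the tiles of $\pi_Px$ which begin at these times. There are two possibilities.
\begin{itemize}
\item The sequence is constantly equal to some $U_v$. Then $u(x)\in v^*$ for all $x$, and we assign the letter $v$ to $w$.
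\item Every maximal run of a merged atom $U_v$ is preceded or followed, within the sequence, by a different atom. An orbit enters $U_v$ at the bottom floor, leaves it from the top floor, and in between passes cyclically through the floors. So the floors visited during each run are determined. Hence $u(x)$ does not depend on $x$, and we assign this word to $w$.
\end{itemize}
Every itinerary for $P$ is a concatenation of words $u(x)$. Thus the non-empty assigned words cover $P$, and $\kappa(P)\leq\rank Y$.

Conversely, suppose that $x\neq x'$ have the same image $y$ and do not lie in a common odometer. Let $C$ be a model of $X$ of rank $K=\rank X$. By Proposition~\ref{prop:kappa}, it is enough to find, above any given KR partition of $Y$, a KR partition $P$ with $\kappa(P)\leq K-1$. Once $P$ is chosen, we represent $\pi_P\alpha$ by $(\eta,t)\colon H_m\to G(P)$, where $|W_m|=K$ and $m$ is as large as we wish. The non-empty words in $\eta(W_m)$ cover $P$. We may therefore assume that the $K$ words $\eta(w)$ are non-empty and distinct.

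\emph{Case 1: the orbit closure of $y$ is not an odometer.} If the tilings of $y$ were periodic at all levels of a KR system, its orbit closure would be an inverse limit of finite cycles. So we can choose $P$ with $\pi_Py$ non-periodic. Take $m$ so large that $\pi_mx\neq\pi_mx'$. Each of these two tilings gives a factorization of the itinerary of $y$ over $\eta(W_m)$.

These factorizations are different. Indeed, a factorization determines the letters $w_k$ and the times $q_k$ at which the words $\eta(w_k)$ begin. It therefore determines the original tiling, whose cuts are $q_k-t(\partial^-w_k)$. By (D2), $\eta(W_m)\subseteq F^+$ for some $F$ with $|F|\leq K-1$, and $F$ covers $P$.

\emph{Case 2: the orbit closure of $y$ is an odometer $O$.} By (1) and Lemma~\ref{lem:odo}, choose $P$ so that $O$ meets a single tower $v$. The subsystem $\alpha^{-1}(O)$ contains $x$ and $x'$, so it is not an odometer. If it met only one tower at infinitely many levels of $C$, it would be an inverse limit of finite cycles. Hence, for large $m$, it meets two distinct towers $w,w'\in W_m$. Both $\eta(w)$ and $\eta(w')$ occur in itineraries of points of $O$, so both are powers of $v$. Replacing these two words by $v$ gives a covering set with at most $K-1$ elements.
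\end{proof}

\begin{corollary}\label{cor:drop}
Let $X$ be a minimal system of finite rank $K\geq2$. The image of any non-injective factor map from $X$ has rank at most $K-1$. Consequently, if $X\to Y_1\to\dots\to Y_L$ is a chain of non-injective factor maps and $Y_L$ is not an odometer, then $L\leq K-2$.
\end{corollary}

\begin{proof}
A minimal system of rank at least two contains no odometer, so Theorem~\ref{thm:rank} gives the first assertion. All systems in the chain have rank at least $\rank Y_L\geq2$, so the rank drops at each step.
\end{proof}

Both bounds are attained for every $K$.

\begin{example}\label{ex:sharp}
Fix $K\geq2$, and put $\rho_k(i)=\min(i,k)$ for $1\leq i,k\leq K$. Let $B_k$ have $V_n=\{1,\dots,k\}$ for $n\geq1$, with $\sigma_0(i)=v_0$ and
\[
\sigma_n(i)=\rho_k(1)\rho_k(2)\cdots\rho_k(K)\;i\;1\qquad(n\geq1).
\]
These diagrams are simple and properly ordered. Write $X_k$ for the corresponding Cantor minimal systems. The map $\rho_k$ defines a strict premorphism $B_k\to B_{k+1}$, and hence a factor map $X_{k+1}\to X_k$.

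Let $x^i$ be the path which passes through the vertex $i$ at every level $n\geq1$, and which uses the $(K+1)$st incoming edge at every level $n\geq2$. The factor map identifies $x^k$ and $x^{k+1}$, so it is not injective. For $k\geq2$, the tilings $\pi_1x^1$ and $\pi_1x^2$ differ at exactly one coordinate. They cannot both be periodic, so $X_k$ is not an odometer. By Corollary~\ref{cor:drop},
\[
1=\rank X_1<\rank X_2<\dots<\rank X_K\leq K.
\]
Thus $\rank X_k=k$ for all $k$.
\end{example}

The bound $\log_2K$ for the length of a chain of proper aperiodic symbolic factors is stated in Corollary~1.4 of the preprint \cite{esp}. For $K\geq5$ the chain $X_K\to\dots\to X_2$ is longer, so that bound has to be replaced by a linear one. The coalescence deduced from it there is true, and by the next result holds without any assumption of minimality or aperiodicity.

\begin{corollary}
Let $X$ be any system of finite rank.
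\begin{enumerate}
\item Every factor map $X\to X$ is a conjugacy.
\item There is a factor map from $X$ onto a subshift which identifies two distinct points only if they lie in a common infinite odometer.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By Theorem~\ref{thm:rank}(2), it suffices to show that a factor map $\alpha\colon X\to X$ is injective on each odometer $O\subseteq X$. There are finitely many minimal sets and each is the image of one, so $\alpha$ permutes them. Some positive power of $\alpha$ therefore maps $O$ to itself. An endomorphism of an odometer is a translation, so this power is injective on $O$, and hence so is $\alpha$.

(2) Choose $P$ with $\kappa(P)=\rank X$. Refining it, we may assume that it separates the finitely many periodic points. The subshift $\pi_P(X)$ has a KR partition with the same itineraries as $P$, so its rank is at least $\kappa(P)$. Thus equality holds in Theorem~\ref{thm:rank} for the factor map $X\to\pi_P(X)$, and the assertion follows.
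\end{proof}

When $X$ contains no infinite odometer, part (2) says that $X$ is a subshift. This is the theorem of Downarowicz and Maass \cite{dm} for minimal systems, extended to aperiodic systems in \cite{bkm} and to systems with periodic points in \cite{shexp}.

\begin{thebibliography}{99}

\bibitem{aeg} M.~Amini, G.~A.~Elliott, and N.~Golestani, \emph{The category of ordered Bratteli diagrams}, Canad. J. Math. \textbf{73} (2021), 1--28.

\bibitem{bd} M.~Barge and B.~Diamond, \emph{A complete invariant for the topology of one-dimensional substitution tiling spaces}, Ergodic Theory Dynam. Systems \textbf{21} (2001).

\bibitem{bpr} M.-P.~B\'eal, D.~Perrin, and A.~Restivo, \emph{Recognizability of morphisms}, Ergodic Theory Dynam. Systems \textbf{43} (2023).

\bibitem{bkm} S.~Bezuglyi, J.~Kwiatkowski, and K.~Medynets, \emph{Aperiodic substitution systems and their Bratteli diagrams}, Ergodic Theory Dynam. Systems \textbf{29} (2009), 37--72.

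\bibitem{cfr} G.~Castiglione, G.~Fici, and A.~Restivo, \emph{Primitive sets of words}, Theoret. Comput. Sci. \textbf{866} (2021).

\bibitem{ch} A.~Clark and J.~Hunton, \emph{A complete invariant for flow equivalence}, arXiv:2410.08104.

\bibitem{deka} K.~Deka, F.~Garc\'ia-Ramos, K.~Kasprzak, P.~Kunde, and D.~Kwietniak, \emph{The conjugacy and flip conjugacy problem for Cantor minimal systems}, arXiv:2609.14656.

\bibitem{dk} T.~Downarowicz and O.~Karpel, \emph{Decisive Bratteli--Vershik models}, arXiv:1704.04447.

\bibitem{dm} T.~Downarowicz and A.~Maass, \emph{Finite-rank Bratteli--Vershik diagrams are expansive}, Ergodic Theory Dynam. Systems \textbf{28} (2008), 739--747.

\bibitem{esp} B.~Espinoza, \emph{On symbolic factors of $\mathcal S$-adic subshifts of finite alphabet rank}, arXiv:2012.00715; see also arXiv:2008.13689.

\bibitem{gh} N.~Golestani and M.~Hosseini, \emph{On topological rank of factors of Cantor minimal systems}, arXiv:2008.04186.

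\bibitem{ghy} N.~Golestani, M.~Hosseini, and H.~Yahya Oghli, \emph{Topological factoring of zero dimensional dynamical systems}, arXiv:2307.01156.

\bibitem{hps} R.~H.~Herman, I.~F.~Putnam, and C.~F.~Skau, \emph{Ordered Bratteli diagrams, dimension groups and topological dynamics}, Internat. J. Math. \textbf{3} (1992), 827--864.

\bibitem{kmp} J.~Karhum\"aki, J.~Ma\v nuch, and W.~Plandowski, \emph{A defect theorem for bi-infinite words}, Theoret. Comput. Sci. \textbf{292} (2003), 237--243.

\bibitem{kaya} B.~Kaya, \emph{The complexity of topological conjugacy of pointed Cantor minimal systems}, arXiv:1508.07699.

\bibitem{lo} M.~Lothaire, \emph{Combinatorics on Words}, Addison-Wesley, 1983.

\bibitem{ms} S.~Marde\v si\'c and J.~Segal, \emph{Shape Theory}, North-Holland, 1982.

\bibitem{med} K.~Medynets, \emph{Cantor aperiodic systems and Bratteli diagrams}, C. R. Math. Acad. Sci. Paris \textbf{342} (2006), 43--46.

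\bibitem{sh20} T.~Shimomura, \emph{Bratteli--Vershik models and graph covering models}, arXiv:1603.03940.

\bibitem{shexp} T.~Shimomura, \emph{Finite rank Bratteli--Vershik homeomorphisms are expansive}, arXiv:1606.00296.

\bibitem{shref} T.~Shimomura, \emph{Refinement of Bratteli--Vershik models}, arXiv:2010.02617.

\end{thebibliography}

\end{document}
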